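\documentclass[aip,amsmath,amssymb,reprint]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\MS}{\mathrm{MS}}
\newcommand{\SA}{\mathrm{SA}}
\newcommand{\pf}{\noindent\emph{Proof.}\ }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Edge-On Damascene Coplanar Waveguides with Power-Law Suppression of Metal Oxide Participation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Native metal oxide limits the best tantalum resonators, and a shallow damascene trench leaves the whole top face of the conductor exposed. We analyze a narrow, deep trench that stands the conductor on its edge. We prove that, at fixed pitch and with no loss of capacitance, the metal/air participation falls as the trench width to the power $(4/\pi)\arctan\sqrt{\epsilon}-1$, which is $0.64$ for silicon. No flush trench without an undercut has a better exponent. In the standard thin-layer model, a 60~nm trench in a worked example has at least ten times less metal/air participation than any flat film of up to that thickness, however its substrate is etched. The results are analytical, and no device was fabricated.
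\end{abstract}

\maketitle

\section{Introduction}

Two-level systems in thin surface layers limit superconducting coplanar waveguide (CPW) resonators and qubits \cite{Muller,Wang,Crowley}. Each layer contributes its loss tangent times its surface participation ratio (SPR), the fraction of the electric energy that it stores. In the best Ta-on-Si devices the dominant layer is the native Ta oxide, and halving its thickness recently lowered the surface loss by a factor of 2.7 \cite{Bahrami}. Capping \cite{Bal} also acts on the material. Substrate trenching \cite{Calusine,Murray} acts on the geometry. Bhatia \emph{et al.} \cite{Bhatia} buried the sidewalls in damascene trenches 48--60~nm deep. Their pristine devices were about twice as good as controls with a buried oxide, which suggested a smaller SPR without quantifying it.

In all of these designs the film lies flat. The metal/air SPR of a flat film varies only logarithmically with its thickness \cite{Wenner,Martinis}, and the latest calculations show how little a change of edge profile achieves. Gimbutas \emph{et al.} \cite{Gimbutas} find that trenching reduces the sidewall contribution to about that of the top face, and little further. Yaker and Dirnegger \cite{Yaker} tabulate the constants of the logarithmic law and derive a floor for the resulting estimate. Vertical electrodes have been built as through-silicon vias \cite{Hazard} and as metallized Si fins \cite{McFadden}, with the aim of making capacitors compact. In the fin devices the metal coats the outside of the silicon.

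This work studies a damascene conductor whose trench is much deeper than it is wide, so that only a narrow edge meets the air. A smaller exposed area does not by itself guarantee a smaller SPR. The field on the edge grows as the edge narrows, and for a blade in a uniform medium the two effects cancel. We show that the dielectric contrast at a flush surface breaks this cancellation. We solve the thin trench exactly for any permittivity and use the solution to bound all three interface participations at finite width. We then prove lower bounds for flat films and for other flush trenches. The local field exponent follows from Meixner's edge analysis \cite{Meixner}, and a single slit normal to an interface is a classical problem of dislocation theory \cite{Smith,Barnett}. To our knowledge, the periodic solution and the bounds given here are new.

\section{Theory}

\subsection{Damascene Cross-Sections}

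We use the two-dimensional quasi-static model with perfect conductors. Permittivities and capacitances per unit length are in units of $\epsilon_0$. The top faces of the conductors lie in the plane $y=0$, with vacuum above. The substrate has permittivity $\epsilon>1$.

Our main geometry is an array of identical, mirror-symmetric conductors centered at $x=2n\ell$, alternately signal and ground. It represents a densely packed CPW or an interdigitated capacitor. Isolated CPWs are covered in Theorem~\ref{th:MA}. By symmetry it suffices to treat the half cell $0<x<\ell$. There the potential $U$ equals 0 on the conductor and 1 on $x=\ell$, and $\partial_xU=0$ on the rest of $x=0$. The permittivity-weighted integral $C$ of $|\nabla U|^2$ over the half cell equals the capacitance from one signal line to ground.

Let $I_\MA$ and $I_\MS$ be the integrals of $|\nabla U|^2$ along the metal/air and metal/substrate interfaces of the half cell. Let $I_\parallel$ and $I_\perp$ be the integrals of the squared tangential and normal field along the air side of the substrate surface. For layers of thickness $\delta_i$ and permittivity $\epsilon_i$, the standard thin-layer model \cite{Wenner} gives
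\begin{gather}
p_\MA=\frac{\delta_\MA I_\MA}{\epsilon_\MA C},\qquad
p_\MS=\frac{\delta_\MS\,\epsilon^2 I_\MS}{\epsilon_\MS C},\nonumber\\
p_\SA=\frac{\delta_\SA}{C}\Big(\epsilon_\SA I_\parallel+\frac{I_\perp}{\epsilon_\SA}\Big).
\label{eq:p}
\end{gather}
We compare three types of cross-section. In each, the top face occupies $0\le x\le a$.
\begin{enumerate}
\item \textbf{Flat film:} The conductor lies in $[0,b]\times[-t,0]$, with $a\ge b-t$. The permittivity below $y=0$ is any function with values in $[1,\epsilon]$. This includes etched films with walls of $45^\circ$ or steeper and any substrate trenching or undercut. It also includes the shallow damascene profile of Ref.~\onlinecite{Bhatia}.
\item \textbf{Flush trench:} The conductor has any shape within $x\le a$, $y\le0$, and the substrate fills the rest of $y<0$.
\item \textbf{Edge-on trench:} This is the flush trench $[0,a]\times[-h,0]$. Its full width is $\tau=2a$, and we write $g=\ell-a$.
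\end{enumerate}

We use the maximum principle for $\nabla\cdot\epsilon\nabla U=0$ throughout. It applies to bounded solutions in the infinite half cell because one side carries Dirichlet data. We also need the field $E(x)=\partial_yU(x,0^+)$ on the top face in terms of the surface potential $\varphi(x)=U(x,0)$. The half-plane Poisson formula gives
\begin{equation}
E(x)=\frac1\pi\int_{-\infty}^{\infty}\frac{\varphi(x')\,dx'}{(x'-x)^2}.
\label{eq:poisson}
\end{equation}
In the array, $\varphi'$ is odd and changes sign under $x\to x+2\ell$. Integrating by parts and summing over cells, with $\theta=\pi x/2\ell$ and $\theta'=\pi x'/2\ell$, gives
\begin{align}
E(x)&=\int_a^\ell \mathcal K(x,x')\,d\varphi(x'),\label{eq:kernel}\\
\mathcal K&=\frac{\csc(\theta'-\theta)+\csc(\theta'+\theta)}{2\ell}
=\frac{\sin\theta'\cos\theta}{\ell(\sin^2\theta'-\sin^2\theta)}.\nonumber
\end{align}
The kernel decreases in $x'$, and the end values $\varphi(a)=0$ and $\varphi(\ell)=1$ are fixed. Raising $\varphi$ on $(a,\ell)$ therefore raises $E$.

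\subsection{Exact Field of a Thin Trench}

Let $U_0$ be the potential of a zero-width trench of depth $h$ in a half cell of width $g$, and let $\varphi_0(x)=U_0(x,0)$. Define
\begin{gather}
\mu=\frac2\pi\arctan\frac1{\sqrt\epsilon},\quad s=\sin\frac{\pi\mu}2,\quad c=\cos\frac{\pi\mu}2,\nonumber\\
H=\frac{\pi h}{2g},\quad k=\tanh H,\quad k'=\sqrt{1-k^2},\nonumber\\
J(k)=\int_0^\infty\frac{\cosh\mu\eta\;d\eta}{\sqrt{k^2+\sinh^2\eta}},\nonumber\\
\lambda=\frac{2gk}{\pi},\qquad E_0=\frac1{\lambda J(k)}.
\end{gather}
Note that $0<\mu<1/2$ and $c^2/s^2=\epsilon$. Expanding $(\cosh^2\eta-k'^2)^{-1/2}$ in $k'^2$ and integrating term by term gives
\begin{equation}
J(k)=\frac{\pi}{2c}\,{}_2F_1\Big(\frac{1-\mu}2,\frac{1+\mu}2;1;k'^2\Big).
\label{eq:J}
\end{equation}
We fold the substrate onto the air. For $y>0$ put $u_1=U_0(x,y)$, $u_2=U_0(x,-y)$ and $F_j=\partial_xu_j-i\partial_yu_j$. Write $Z=X+iY=\pi(x+iy)/2g$.

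\begin{proposition}\label{pr:exact}
With principal branches, let
\[
\psi=\arccos(ik\cot Z),\qquad D=\sqrt{1+\sin^2Z/\sinh^2H}.
\]
Then
\begin{equation}
F_1=\frac{E_0\sin\mu\psi}{s\,D},\qquad F_2=\frac{E_0\cos\mu\psi}{c\,D},
\label{eq:F}
\end{equation}
and the capacitance is
\begin{equation}
C_0(g,h)=\sqrt{\epsilon(\epsilon+1)}\;J(k')/J(k).
\label{eq:C0}
\end{equation}
\end{proposition}

\pf Inside the half strip, $w=ik\cot Z$ lies in the open first quadrant and $\sin^2Z$ lies in the upper half plane. The functions (\ref{eq:F}) are therefore analytic. They are square integrable and decay as $e^{-Y}$. We check the four parts of the boundary.

On $x=g$, $w=k\tanh Y$, so $\psi$, $D$ and both $F_j$ are real. Each $u_j$ is constant there, and we set it to 1.

On $x=0$ with $y>h$, $w=k\coth Y<1$. Here $\psi$ is real and $D$ is imaginary, so $\partial_xu_1=\partial_xu_2=0$.

On $x=0$ with $y<h$, $\psi=-i\eta$ with $\cosh\eta=k\coth Y$, and $D$ is real. Thus $\partial_xu_1=0$ and $u_2$ is constant.

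On $y=0$, $\psi=\pi/2-i\eta$ with $\sinh\eta=k\cot X$, and $D\ge1$. Hence
\begin{equation}
\mathrm{Re}\,F_1=\mathrm{Re}\,F_2=\varphi_0'=E_0\cosh(\mu\eta)/D,
\label{eq:phi0}
\end{equation}
and $\mathrm{Im}\,F_1=-(c^2/s^2)\,\mathrm{Im}\,F_2$. These are the continuity conditions for the potential and the normal displacement.

On $y=0$ we have $|dx|/D=\lambda\,d\eta/\sqrt{k^2+\sinh^2\eta}$. So $\int_0^g\varphi_0'\,dx=E_0\lambda J(k)=1$, and the trench is at potential 0. On the trench, $|dy|/D=\lambda\,d\eta/\sqrt{k'^2+\sinh^2\eta}$. Its charge is $\epsilon\int_0^hF_2\,dy=(\epsilon/c)E_0\lambda J(k')$, which is (\ref{eq:C0}). \epf

Three properties of this solution are used below.

\begin{lemma}\label{le:prop}
(a) For $0<\xi<g$, $\varphi_0(\xi)\ge\xi/g$ and
\[
0<\varphi_0'(\xi)\le E_0\cosh\big[\mu\ln(1+2\lambda/\xi)\big].
\]
(b) $U_0(0,y)$ is concave on $y>0$ and on $y<-h$.

\noindent(c) At depth $0<y<h$ in the substrate, $|\nabla U_0|\le G(y)$, where
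\begin{equation}
G(y)=\frac{E_0}{c}\,\frac{\cosh[\mu\,\mathrm{arsinh}(k\coth Y)]}{\sqrt{1-\sinh^2Y/\sinh^2H}}.
\label{eq:G}
\end{equation}
Moreover, $G(y)\le G(y_1)(y_1/y)^\mu$ for $y\le y_1<h$.
\end{lemma}

\pf (a) The ramp $x/g$ is a subsolution, which gives the first inequality. The second follows from (\ref{eq:phi0}), $D\ge1$ and $e^\eta\le1+2\sinh\eta\le1+2\lambda/\xi$.

(b) On $x=0$, $w=k\coth Y$ decreases with $y$, and $|D|=|\sin\psi|/\sqrt{w^2-k^2}$. Therefore
\begin{align*}
\partial_yu_1&=(E_0/s)\,\sin\mu\psi\,\cot\psi\,\sqrt{1-k^2/w^2},\\
\partial_yu_2&=(E_0/c)\,\frac{\cos\mu\psi}{\sin\psi}\sqrt{w^2-k^2}\qquad(y>h).
\end{align*}
It suffices to show that both increase with $w=\cos\psi$. This is clear for the second. For $w<1$, the factor $\sin\mu\psi\cot\psi$ decreases in $\psi$, because $\mu\cot\mu\psi<1/\psi<1/(\sin\psi\cos\psi)$. For $w>1$ it equals $\sinh\mu\eta\coth\eta$. This increases in $\eta$, because $\mu\coth\mu\eta>1/\eta>1/(\sinh\eta\cosh\eta)$.

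(c) We have $|\cos\mu\psi|\le\cosh(\mu\,\mathrm{Im}\,\psi)$ and $\sinh|\mathrm{Im}\,\psi|\le|w|\le k\coth Y$. Also
\begin{align*}
|\sin^2Z+\sinh^2H|&=|\sin(Z+iH)\sin(Z-iH)|\\
&\ge\sinh^2H-\sinh^2Y.
\end{align*}
Together these give (\ref{eq:G}). Now let $\eta\ge\eta_1$ be the values of $\mathrm{arsinh}(k\coth Y)$ at $y\le y_1$. Then $\cosh\mu\eta\le e^{\mu(\eta-\eta_1)}\cosh\mu\eta_1$, and
\[
e^{\eta-\eta_1}\le\frac{\sinh\eta}{\sinh\eta_1}=\frac{\tanh Y_1}{\tanh Y}\le\frac{y_1}{y}.
\]
The denominator of (\ref{eq:G}) decreases with $y$, so the last claim follows. \epf

\subsection{Metal/Air Interface}

To pass to finite width, we split the thin-trench solution along $x=0$ and move the two halves apart.

\begin{lemma}\label{le:barrier}
Let an edge-on conductor $[-a,a]\times[-h,0]$ be at potential 0. Suppose that the strip $|x|<a+g$ contains no other conductor and that $|U|\le V$ there. Then, in this strip,
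\begin{equation}
|U(x,y)|\le V\,U_0\big(\max(|x|-a,0),\,y\big).
\label{eq:barrier}
\end{equation}
\end{lemma}

\pf The right side solves the field equation for $|x|>a$. For $|x|<a$ it depends only on $y$, and it is superharmonic by Lemma~\ref{le:prop}(b). Away from the conductor, its $x$ derivative vanishes on both sides of $|x|=a$. It is thus a continuous supersolution. It vanishes on the conductor, equals $V$ on $|x|=a+g$, and tends to $V$ as $y\to\pm\infty$. The maximum principle gives (\ref{eq:barrier}). \epf

\begin{theorem}\label{th:MA}
Let $a\le\lambda$, put $\rho=(\lambda/a)^{2\mu}$, and define
\begin{equation}
B=\frac{E_0}{\sin\pi\mu}\sqrt{\frac{\rho}{1-2\mu}-2+\frac{\rho^{-1}}{1+2\mu}}+\frac1{\pi\lambda}.
\label{eq:B}
\end{equation}
(a) An edge-on array with $a\le\ell/16$ satisfies
\begin{equation}
C\ge C_0(g,h),\qquad I_\MA\le a\,(B+0.21/\ell)^2.
\label{eq:main}
\end{equation}
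(b) Consider any layout of edge-on conductors whose potentials differ by at most $V$. If a conductor has lateral clearance at least $g$ from the others, then $\int_{-a}^aE^2dx\le2aV^2B^2$ on its top face.
\end{theorem}

\pf For $0<d\le2\lambda$ define
\[
e(d)=\frac1\pi\int_0^g\frac{\varphi_0'(\xi)\,d\xi}{\xi+d},\qquad \Lambda=\frac{2\lambda}{d}.
\]
Write $1/(\xi+d)$ as $1/(\xi+2\lambda)$ plus a nonnegative remainder. The first part contributes at most $1/(2\pi\lambda)$ to $e(d)$. By Lemma~\ref{le:prop}(a), the remainder contributes at most $E_0P/\pi$, where $T=1+2\lambda/\xi$ and
\[
P=\int_0^\infty\cosh(\mu\ln T)\Big(\frac1{\xi+d}-\frac1{\xi+2\lambda}\Big)d\xi .
\]
For $n\ge1$, the measure in this integral gives mass $\ln[(n+\Lambda-1)/n]$ to the set $|\ln T|>\ln n$. The measure $[(T+1)^{-1}-(T+\Lambda)^{-1}]\,dT$ on $T>0$ gives the same set mass $\ln[\Lambda(n+\Lambda)/(\Lambda n+1)]$. Both have total mass $\ln\Lambda$. The second has the heavier tail, since that inequality reduces to $(\Lambda-1)(n-1)\ge0$. Hence
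\begin{align*}
P&\le\int_0^\infty\cosh(\mu\ln T)\Big(\frac1{T+1}-\frac1{T+\Lambda}\Big)dT\\
&=\frac{\pi\sinh(\mu\ln\Lambda)}{\sin\pi\mu}.
\end{align*}
So $e(d)\le f(d)+1/(2\pi\lambda)$, with $f(d)=E_0\sinh(\mu\ln\Lambda)/\sin\pi\mu$. Direct integration gives
\begin{multline*}
\int_0^a[f(a-x)+f(a+x)]^2dx\\
\le2\int_0^{2a}f^2=a\Big(B-\frac1{\pi\lambda}\Big)^2 .
\end{multline*}
By the triangle inequality, $e(a-x)+e(a+x)$ has root mean square at most $B$ on $(0,a)$.

For (b), Lemma~\ref{le:barrier} gives $|\varphi(x')|\le V\varphi_0(|x'|-a)$, where $\varphi_0$ is extended by 1 beyond $g$. Inserting this in (\ref{eq:poisson}) and integrating by parts gives $|E(x)|\le V[e(a-x)+e(a+x)]$. This proves (b).

For (a), Lemma~\ref{le:barrier} with $V=1$ allows us to replace $\varphi(x')$ by $\varphi_0(x'-a)$ in (\ref{eq:kernel}). Write $\csc u=1/u+r(u)$. The $1/u$ terms give $e(a-x)+e(a+x)$. The function $r$ has positive Taylor coefficients, so $r(u)/u$ increases. It is below $1/4$ at $u=17\pi/32$, which bounds $\theta'+\theta$. The remaining part of $\mathcal K$ is therefore at most $\theta'/4\ell$. Since $\varphi_0\ge\xi/g$, the mean of $x'$ under $d\varphi_0$ is at most $a+g/2\le17\ell/32$. The remaining part of $E$ is at most $17\pi/(256\ell)<0.21/\ell$, and the bound on $I_\MA$ follows.

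Finally, the restriction of $U$ to $x>a$ is an admissible trial potential for the thin trench. Dirichlet's principle gives $C\ge C_0(g,h)$. \epf

Any required capacitance can be reached by choosing $h/g$ in (\ref{eq:C0}). With that choice fixed, (\ref{eq:main}) gives $\ell I_\MA=O[(\tau/\ell)^{1-2\mu}]$ as $\tau\to0$.

\subsection{Substrate Interfaces}

We next check that the energy removed from the metal oxide does not reappear in the other two layers.

\begin{theorem}\label{th:MS}
Choose any $0<y_1<h$ and put $M=gG(y_1)$. The edge-on array satisfies
\begin{gather}
I_\MS\le\frac{M^2}{g^2}\Big[g+h+\frac{2\mu y_1}{1-2\mu}+\frac\ell\pi\ln\frac{2\ell-a}{a}\Big],\label{eq:MS}\\
I_\perp\le I_\parallel\le\frac{\epsilon^2}{\epsilon^2-1}\,\frac{M^2}{g}.\label{eq:SA}
\end{gather}
\end{theorem}

\pf Both sides of (\ref{eq:barrier}) vanish on the wall $x=a$. By Lemma~\ref{le:prop}(c), the wall field at depth $y\le y_1$ therefore obeys
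\begin{equation}
|\nabla U|\le(M/g)(y_1/y)^\mu .
\label{eq:wall}
\end{equation}
This part of the wall contributes at most $M^2y_1/[(1-2\mu)g^2]$ to $I_\MS$.

Below depth $y_1$ we compare $U$ with the potential $S$ of the semi-infinite plate $[0,a]\times[-h,\infty)$ in a uniform medium, with the same conditions on the sides of the cell. This is a classical Schwarz--Christoffel problem \cite{Cohn}. With $z=x+iy$, complex potential $W=S+iv$ and $q_0=\ell/g$, the map is
\[
\frac{dz}{dW}=g\,\frac{\sqrt{\cos^2(\pi W/2)-q_0^2}}{\cos(\pi W/2)}.
\]
On the metal put $q=\cosh(\pi v/2)$. Then $|\nabla S|=q/(g\sqrt{|q^2-q_0^2|})$. The bottom is $1<q<q_0$ and the wall is $q>q_0$. The arc length is $dv/|\nabla S|$, and $dv=2\,dq/(\pi\sqrt{q^2-1})$. So the integral of $|\nabla S|^2$ over the bottom is
\[
\frac{2}{\pi g}\int_1^{q_0}\frac{q\,dq}{\sqrt{(q_0^2-q^2)(q^2-1)}}=\frac1g .
\]
The integral of the positive quantity $|\nabla S|^2-g^{-2}$ over the whole wall is
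\[
\frac{2}{\pi g}\int_{q_0}^\infty\frac{q_0^2\,dq}{q\sqrt{(q^2-q_0^2)(q^2-1)}}=\frac{\ell}{\pi g^2}\ln\frac{2\ell-a}{a}.
\]
The ramp $\max(x-a,0)/g$ is a subsolution for $S$. On the line $y=-y_1$, Lemmas~\ref{le:prop}(c) and \ref{le:barrier} then give $U\le M(x-a)/g\le MS$. Setting $x=\ell$ shows that $M\ge1$. By the maximum principle, $U\le MS$ everywhere below this line, so $|\nabla U|\le M|\nabla S|$ on the metal there. Adding the contributions gives (\ref{eq:MS}). In particular, the bottom contributes $I_{\rm bot}\le M^2/g$.

For (\ref{eq:SA}) we use Rellich's identity, that is, the vertical balance of Maxwell stress. The vector field $(2U_xU_y,\,U_y^2-U_x^2)$ is divergence free in each medium, and $U_xU_y=0$ on every vertical boundary. The corners contribute no flux. At distance $r$ from the upper corner the gradient is $O(r^{-\mu})$, by (\ref{eq:barrier}) and the local gradient estimate, and at the lower corner it is $O(r^{-1/3})$. Integrating over the air and over the substrate gives
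\[
I_\MA=I_\parallel-I_\perp,\qquad I_{\rm bot}=I_\parallel-I_\perp/\epsilon^2 .
\]
The first identity gives $I_\perp\le I_\parallel$. The second then gives $(1-\epsilon^{-2})I_\parallel\le I_{\rm bot}$. \epf

\subsection{Limits on Other Cross-Sections}

\begin{theorem}\label{th:low}
(a) Every flat film, with $\vartheta=\pi(\ell-b)/2\ell$, satisfies
\begin{gather}
I_\MA\ge\frac{2}{\pi\ell}\tan\frac{\pi a}{2\ell}\ge\frac{2}{\pi\ell}\cot\Big(\vartheta+\frac{\pi t}{2\ell}\Big),\label{eq:floor}\\
C\le\frac{2(1+\epsilon)}{\pi}\Big(\frac32-\ln\vartheta\Big)+\frac{\pi\epsilon t}{2\ell\vartheta}.\label{eq:Cflat}
\end{gather}
(b) Every flush trench satisfies the first inequality of (\ref{eq:floor}), and also
\begin{equation}
I_\MA\ge\frac{a}{\ell^2}\Big[\frac{2c}{\pi\mu}\sinh\Big(\mu\ln\cot\frac{\pi a}{4\ell}\Big)\Big]^2 .
\label{eq:lower}
\end{equation}
\end{theorem}

\pf (a) Whatever lies below $y=0$, the maximum principle gives $\varphi\ge0$. Equation (\ref{eq:kernel}) then gives $E\ge\mathcal K(x,\ell)=1/(\ell\cos\theta)$. Squaring and integrating over the top face gives (\ref{eq:floor}).

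For (\ref{eq:Cflat}) we use Dirichlet's principle. In the layer $-t<y<0$, take the trial potential $\max(x-b,0)/(\ell-b)$. Its energy there is at most $\epsilon t/(\ell-b)$. Extend it harmonically above and below the layer. By Fourier series, each extension has Dirichlet integral $4\Sigma(\vartheta)/(\pi\vartheta^2)$, where
\[
\Sigma(\vartheta)=\sum_{n\ \rm odd}\frac{\sin^2n\vartheta}{n^3}.
\]
Since $\Sigma(0)=\Sigma'(0)=0$ and $\Sigma''=\ln\cot\vartheta\le-\ln\vartheta$, we have $\Sigma\le\vartheta^2(3/2-\ln\vartheta)/2$. The two extensions carry permittivities of 1 and at most $\epsilon$. This gives (\ref{eq:Cflat}).

(b) The first claim is proved as in (a). Let $U_\infty$ be the solution (\ref{eq:F}) with $g=\ell$ and $h=\infty$, for which $k=D=1$ and $E_0=c/\ell$. Since $0<\mathrm{Re}\,\psi<\pi/2$ and $\mathrm{Im}\,\psi<0$, both $\mathrm{Re}\,F_2$ and $\mathrm{Im}\,F_2$ are positive. In the substrate, $U_\infty$ therefore increases with $x$ and toward the surface. So $U_\infty\le m=U_\infty(a,0)$ on the set $x\le a$, $y\le0$. Outside this set, the maximum principle gives $U\ge(U_\infty-m)/(1-m)$.

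Insert this lower bound in (\ref{eq:kernel}) and drop the factor $1/(1-m)>1$. We have $\mathcal K\ge1/(\ell\sin\theta')$, because that inequality reduces to $1+\cos\theta\ge\sin^2\theta'$. In (\ref{eq:phi0}) we now have $\eta=\ln\cot(\theta'/2)$, so $|d\eta|=d\theta'/\sin\theta'$. Hence
\[
E(x)\ge\frac{2c}{\pi\ell}\int_0^{\ln\cot(\pi a/4\ell)}\cosh\mu\eta\;d\eta ,
\]
which gives (\ref{eq:lower}). \epf

Equation (\ref{eq:lower}) is of order $(a/\ell)^{1-2\mu}/\ell$ for small $a$, and (\ref{eq:floor}) gives $I_\MA\ge a/\ell^2$ for all $a$. Every flush trench of width at least $\tau$ thus has $\ell I_\MA\ge{\rm const}\,(\tau/\ell)^{1-2\mu}$. The exponent in Theorem~\ref{th:MA} is sharp and cannot be improved within this class.

\subsection{Finite Oxide Thickness}

The thin-layer model omits the corners, where the oxide meets the substrate. The power law does not depend on this omission. Let oxide replace the metal in $[0,a]\times[-\delta,0]$, with $\delta\le\min(a,y_1)$, and hold the charge at the value $C$.

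By Thomson's principle, the displacement field $\mathbf D$ minimizes $\int|\mathbf D|^2/\epsilon$ among divergence-free fields with this total flux. Outside the trench every such field has energy at least $C$, the value for the oxide-free line. The true oxide energy is therefore at most that of any trial field which agrees with the oxide-free field outside the trench.

Inside the oxide, carry the flux from the top face straight down to the metal. Carry the flux from the wall down at $45^\circ$. The first field has squared norm $\delta I_\MA$. The second has squared norm $2\epsilon^2\int_0^\delta(\delta-y)|\nabla U|^2dy$, which (\ref{eq:wall}) controls. The triangle inequality gives
\begin{equation}
p_\MA\le\frac{1}{\epsilon_\MA C}\Big[\sqrt{\delta I_\MA}+\frac{\epsilon M\delta\,(y_1/\delta)^\mu}{g\sqrt{(1-\mu)(1-2\mu)}}\Big]^2 .
\label{eq:finite}
\end{equation}
Since $\delta\le a$, it follows that $p_\MA=O[(\delta/\ell)(\tau/\ell)^{1-2\mu}]$ uniformly in $\delta$.

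\section{Results}

\begin{table*}[t]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
Cross-section & $h$ ($\mu$m) & $h/\tau$ & $\ell I_\MA$ & $\ell I_\MS$ & $\ell I_\parallel$ & Status\\ \hline
Edge-on, $\tau=60$~nm & 9.3 & 155 & 0.068 to 0.132 & $\le5.10$ & $\le1.18$ & proved\\ \hline
Edge-on, $\tau=240$~nm & 9.2 & 38 & 0.136 to 0.308 & $\le4.65$ & $\le1.20$ & proved\\ \hline
Edge-on, $\tau=1~\mu$m & 8.7 & 9 & 0.233 to 0.723 & $\le4.37$ & $\le1.26$ & proved\\ \hline
Any flat film, $t\le60$~nm & --- & --- & $\ge1.34$ & --- & --- & proved\\ \hline
Etched 100~nm film, 100~nm substrate trench & --- & --- & 10.5 & 4.8 & 5.9 & estimate\\ \hline
Etched 100~nm film, no substrate trench & --- & --- & 12.1 & 5.8 & 6.2 & estimate\\ \hline
\end{tabular}
\caption{Interface integrals for $\epsilon=11.7$ and $\ell=8~\mu$m. The proved rows have $C\ge19.3$. The lower value in each $I_\MA$ range holds for every flush trench of that width. The estimates use the edge constants of Ref.~\onlinecite{Yaker} at $C=19.3$.}
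\label{tab:res}
\end{table*}

All numbers in this section are evaluations of closed formulas. We take $\epsilon=11.7$, as in Ref.~\onlinecite{Bhatia}, so that $\mu=0.1811$ and $1-2\mu=0.638$. That work reports a geometric inductance of 410~nH/m, which for a flat line corresponds to 172~pF/m. We match this to within 1\% with $k=0.95$, or $h=1.166\,g$. Then $J(k)=1.677$, $J(k')=2.660$ and $C_0=19.33$ (171~pF/m). The remaining constants are $\lambda=0.6048\,g$ and $E_0=0.9857/g$, and the choice $y_1=g/\pi$ gives $M=1.0795$. Table~\ref{tab:res} lists the resulting bounds for an illustrative cell with $\ell=8~\mu$m.

For a flat film with $t\le60$~nm, the right side of (\ref{eq:Cflat}) decreases in $\vartheta$ and is below 19.3 at $\vartheta=0.43$. Any such film with $C\ge19.3$ therefore has $\vartheta<0.43$, and (\ref{eq:floor}) gives $\ell I_\MA\ge1.34$. The 60~nm edge-on trench has $\ell I_\MA\le0.132$. At equal pitch and capacitance, its metal/air SPR is thus at least ten times smaller than that of every flat film in this class. The comparison includes the shallow damascene profile and every substrate trench or undercut. For $\delta_\MA=3$~nm and $\epsilon_\MA=10$ the bound is $p_\MA\le2.6\times10^{-7}$. It is within a factor of two of the lowest value that any flush trench of this width could reach.

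The floor counts only the top face and assumes the most favorable substrate, so practical films lie well above it. Following Ref.~\onlinecite{Yaker}, we estimate each of their integrals as $\kappa\ln(R/r_0)$. Here $\kappa$ is the limit of $r|\nabla U|^2$ at the edge of a zero-thickness strip, $R$ is an outer cutoff, and $r_0$ is tabulated for each interface. The flat array with $C=19.3$ has 12.3~$\mu$m strips and 3.7~$\mu$m gaps, which give $\kappa=0.90/\ell$ and $R=3.5~\mu$m. Against the trenched film, the estimated reductions in $p_\MA$ are about 80, 34 and 14 for the three trench widths. The substrate/air integral is about five times smaller, and the metal/substrate integral is about the same. The last point matters because the buried-oxide controls of Ref.~\onlinecite{Bhatia} show that this interface can dominate when it is not kept clean.

Theorem~\ref{th:MA}(b) covers an isolated CPW made of one signal trench and two ground trenches with clearance $g$. Keeping only the energy between the facing walls gives $C\ge C_0(g/2,h)$, so
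\begin{equation}
p_\MA\le\frac{6aB^2\,\delta_\MA}{\epsilon_\MA\,C_0(g/2,h)} .
\end{equation}
Take $\tau=60$~nm, $h=6.4~\mu$m and a 22~$\mu$m opening between the grounds. With the same oxide as above, $C\ge19.3$ and $p_\MA\le1.1\times10^{-6}$. The estimate for a trenched flat CPW with a 10~$\mu$m center conductor and 6~$\mu$m gaps is $1.4\times10^{-5}$.

These results have several limits. The numerical factors belong to the thin-layer model (\ref{eq:p}). Equation (\ref{eq:finite}) preserves the exponent at finite oxide thickness, but its corner term is crude and exceeds the first term for $\delta=3$~nm and $\tau=60$~nm. The bounds assume a flush surface and a uniform cross-section, so dishing, line ends and ground-plane holes are not treated. Kinetic inductance is also omitted. At equal capacitance the edge-on array has a geometric impedance near 60~$\Omega$, compared with 49~$\Omega$ for the flat array, and a deeper trench would be needed to match it. Finally, the narrowest trenches would need conformal deposition in place of sputtering. The quality factor will improve only to the extent that the metal oxide dominates the loss and the buried interface stays clean.

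\section{Conclusions}

We analyzed a damascene line in which the conductor stands on edge in a narrow trench. The thin-trench field and capacitance have closed forms for any substrate permittivity, and they yield explicit bounds on all three interface participations at finite width. The metal/air SPR falls as $\tau^{0.64}$ on silicon, an exponent that is optimal among flush trenches without an undercut. In the thin-layer model, a 60~nm trench lies at least a factor of ten below a floor obeyed by all flat films up to 60~nm thick with the same pitch and capacitance, including shallow damascene. Whether this gain carries over to the quality factor remains to be tested in fabricated resonators.

\end{document}
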